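# A compiler back-end that preserves optimal stack bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leroy's semantic preservation theorem for the CompCert back-end assumes an infinite memory. Its finite-memory successors preserve bounds expressed in terms of frame sizes that the compiler itself reports. This article proves semantic preservation for a bound defined on the source program alone, and shows that the bound is optimal. The *footprint* of a Cminor state is the size of its stack blocks and saved live variables, plus the information in its return addresses. With one additional pass, every execution of footprint at most $N$ runs in $N$ bytes of stack, with constant slowdown and working storage logarithmic in the maximal call depth. Recursion, function pointers and tail calls are allowed. For every call graph and all frame contents, some program needs this much memory in any implementation, up to a logarithmic term. The result assumes that pointer tests follow the rules of C. We show that it fails without this assumption, and that it can then be recovered up to a constant factor and one word per call.

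## 1 Introduction

Will the compiled program fit in memory? A proof of semantic preservation does not usually say. Leroy's theorem [10] for the CompCert back-end, which translates Cminor to PowerPC assembly code (PPC), reads

$$\mathit{Comp}(S)=\mathtt{OK}(C)\ \wedge\ S\Downarrow B\ \wedge\ B\notin\mathtt{Wrong}\ \Longrightarrow\ C\Downarrow B. \tag{L}$$

Here $S\Downarrow B$ means that $S$ can execute with observable behavior $B$, and $\mathtt{Wrong}$ is the set of behaviors that get stuck. Allocation always succeeds in both semantics, so (L) does not exclude a stack overflow. Leroy identifies this weakness, doubts that a source-level stack bound can be carried through compilation, and leaves open the case of recursion and function pointers [10, §17.4].

Later work addresses the problem by asking the compiler [5, 2, 19, 9]. The compiler reports the size of each frame it has laid out, and the source semantics is instrumented with these sizes. The resulting theorems hold however large the frames are. They do not say which bounds can be promised before compilation, nor how small such bounds can be.

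We answer both questions. We define the footprint of a source state without reference to any compiler, and prove three results.

- **The footprint can be preserved.** The compiled code needs no more stack than the footprint, with multiplicative constant 1 and no overhead per call (Theorem 1). The construction is a pass from Cminor to Cminor. It composes with the unmodified back-end, whose output then runs in a memory of fixed size (Corollary 1).
- **The footprint is optimal.** No smaller bound that depends on the sizes and numbers of the pending calls can be preserved by any compiler, up to a term logarithmic in the depth (Theorem 2). As a consequence, a spectral radius characterizes the per-call cost models that can be preserved (Corollary 2).
- **The hypothesis on pointers is needed.** Theorem 1 assumes that programs do not test dangling or out-of-bounds pointers. It is false otherwise. A bound weaker by a constant factor and one word per call holds for all non-wrong executions of well-typed programs (Theorem 3).

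The proofs are on paper and have not been mechanized.

Section 2 gives the definitions and states the results. Section 3 describes a compressed representation of return addresses, and section 4 the compilation pass and its proof. Section 5 proves the lower bound, and section 6 treats unrestricted pointer tests. Sections 7 to 9 discuss limitations and related work, and conclude.

## 2 General framework

### 2.1 The source language

We use Cminor as defined in [10, §§3–4]. Values are 32-bit integers $\mathtt{int}(n)$, floats (64-bit patterns), pointers $\mathtt{ptr}(b,\delta)$ to offset $\delta$ of block $b$, and $\mathtt{undef}$. Local variables do not reside in memory. Each activation of a function $f$ owns a block of $z(f)$ bytes, which is freed by a return or a tail call. The observable events are calls to external functions. These exchange integers and floats and do not modify memory.

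The memory model [10, §3.2; 11] has the following properties.

- **(M1)** An access succeeds only within the bounds of a live block. A fresh block reads as $\mathtt{undef}$. Allocating or freeing a block does not affect the others, and block identifiers are not reused.
- **(M2)** After a store of $v$, a load with memory quantity $\kappa$ returns $\mathtt{cast}(v,\kappa)$ if it reads exactly the bytes written, its previous result if it reads disjoint bytes, and $\mathtt{undef}$ otherwise. The cast is $\mathtt{undef}$ if $v$ does not have the type of $\kappa$, or if $v$ is a pointer and $\kappa\ne\mathtt{int32}$.

Throughout, a *program* is a whole program, well typed in the `int`/`float` system of [10, §4.3], whose entry point `main` is an internal function without parameters. We use the type preservation property stated there: a value of static type $\tau$ has type $\tau$ or is $\mathtt{undef}$. Pointers have type `int`.

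We take the operations on pointers to be the following. Adding or subtracting an integer changes the offset modulo $2^{32}$. Two pointers into the same block are subtracted and compared through their offsets. Pointers into different blocks, or a pointer and $0$, can only be tested for equality, and are unequal. Every pointer is true. No other operator accepts a pointer, and none accepts $\mathtt{undef}$. As in [10], these rules do not consult the memory state. C and later versions of CompCert are stricter, in the following way.

**Definition 1 (Tame execution).** An execution is *tame* if, whenever $\mathtt{ptr}(b,\delta)$ is compared or tested for truth, $b$ is live and $0\le\delta\le\mathrm{size}(b)$, with $\delta<\mathrm{size}(b)$ if the other operand points into a different block. For this purpose a function counts as a live block of size 1.

A *program point* is a statement together with the part of its continuation that is local to the current function. Sub-statements are identified by their positions in the text. The local continuations that arise are contexts of sub-statements. The statements that arise are sub-statements, `skip`, and $\mathtt{exit}(n)$ with $n$ bounded by the text. Each function is therefore a finite graph of program points, each of which performs an assignment, a store, a possibly conditional jump, a call, a tail call or a return.

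A variable is *live* at a point if some path from that point reads it before assigning it. A *site* is a point that performs a non-tail call. For a site $c$, let $\mathrm{saved}(c)$ be the set of variables live at the successor of $c$, other than the variable that receives the result.

A *regular state* is a state at a program point. A *move* is the sequence of one to three transitions leading from a regular state to the next regular state, or to a final state.

### 2.2 The footprint

In a regular state, let $f_1,\dots,f_\ell$ be the active functions, $f_\ell$ being the current one. For $i<\ell$, let $c_i$ be the site at which $f_i$ is suspended. Let $c_0=\mathtt{stop}$, a dummy site that saves nothing. The *stack* of the state is the sequence of *links* $e_i=(c_{i-1},f_i)$, and $\ell$ is its *depth*.

Fix a set $\Lambda$ containing the links of all reachable states. For example, one can pair each site with its possible callees and close under tail calls. View a link $(c,g)$ as an edge from the function containing $c$ to $g$. Links $(\mathtt{stop},g)$ leave an extra vertex, the *root*. A stack is then a walk from the root, and we discard the links that lie on no such walk.

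The *weight* $w(c,g)$ of a link is $z(g)$ plus the size of $\mathrm{saved}(c)$, at 4 bytes per integer and 8 per float. The *profile* of a nonempty walk from the root is the vector $n$ in which $n_e$ counts the occurrences of $e$. We write $n_g$ for the sum of the $n_e$ over the links entering $g$, and $w\cdot n=\sum_e w(e)\,n_e$. Logarithms are in base 2.

**Definition 2 (Footprint).** The footprint of a profile $n$, and of a state with this profile, is

$$\|n\|\;=\;w\cdot n+\tfrac18\log R(n)\ \text{ bytes},\qquad\text{where}\quad R(n)=\prod_g\frac{n_g!}{\prod_{e\text{ enters }g}n_e!}.$$

Adding a link $e$ that enters $g$ multiplies $R$ by $n_g/n_e$, the counts being taken after the addition. The footprint is therefore monotone in $n$.

If $r_g$ links enter $g$, then $R(n)\le\prod_g r_g^{\,n_g}$. A simple upper bound is thus obtained by charging each call to $g$ its weight plus $\log r_g$ *bits*. For example, suppose that `main` has no stack data and calls itself from two sites, each saving one integer. Its footprint at depth $\ell$ is at most $4.125(\ell-1)+\frac18\log\ell$ bytes.

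We write $|P|$ for the length of the code and declarations of $P$, excluding initialization data. We write $G$ for the total size of the globals, $m$ for the number of internal functions, and $k=|\Lambda|$. Finally, $h$ is 4 plus the number of internal and external functions.

### 2.3 Flat programs and devices

**Definition 3 (Flat program).** A program is *flat* if it has one internal function, with no stack data, and one global array `mem`. It calls only external functions, by name. It uses no other addresses, except in accesses of the form $\kappa[\mathtt{addrsymbol}(\mathtt{mem})+a]$, where $a$ is an integer expression. We abbreviate these as $\kappa\langle a\rangle$.

A flat program never holds a pointer in a variable or in memory. It can be read with the Cminor semantics. It can also be read as a program for an ordinary machine, whose variables are 32-bit and 64-bit registers and where `mem` is an array of bytes, arbitrary where not initialized. Both readings satisfy:

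- **(F)** Accesses within `mem` succeed. After a store of $v\neq\mathtt{undef}$, a load of the same bytes with a quantity $\kappa$ of the same type returns $\mathtt{cast}(v,\kappa)$. A load of disjoint bytes is unaffected by the store.

We use only (F), so our results hold for both readings. Sizes in bits refer to the second. We reserve an external function `overflow`. To *overflow* is to call it and then terminate.

For lower bounds we allow any target at all. A *device* is a transition system whose transitions carry at most one event. It has an initial configuration, and final configurations with exit codes.

**Definition 4 (Implementation).** A device *implements* a set of terminating executions of $P$ if it has all their behaviors, and if each of its terminating behaviors without `overflow` is a behavior of $P$.

A machine with $s$ bits of writable state, including its registers and program counter, is a device with at most $2^s$ configurations. Its code and running time are not restricted.

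### 2.4 Main results

**Theorem 1 (Preservation of the footprint).** *Let $P$ be a program, $d$ a positive multiple of 32, and $N\geq0$ an integer with $h+G+N<2^{31}$. One can construct a flat program $P^\flat$, whose code does not depend on $N$, with the following properties.*

1. *Its array has $h+G+N$ bytes. Its variables and program counter occupy $kd+O(d+|P|)$ bits, where the implied constant is absolute.*
2. *If a tame execution of $P$ has behavior $B\notin\mathtt{Wrong}$, and all its regular states have footprint at most $N$ and depth less than $2^d$, then $P^\flat\Downarrow B$.*
3. *For any other tame execution with behavior $B\notin\mathtt{Wrong}$, either $P^\flat\Downarrow B$, or $P^\flat$ produces a prefix of the trace of $B$ and overflows.*
4. *Each source transition costs a number of transitions of $P^\flat$ bounded in terms of $P$ and $d$ only.*

The choice $d=32$ covers every depth that a conventional stack can reach in a 32-bit address space.

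**Theorem 2 (Optimality).** *For every program $P$ there is a program $P^*$, all of whose executions are tame and do not go wrong, with the following properties. Apart from an entry stub of weight zero, $P^*$ has the same functions, sites, links, weights and size of globals as $P$. For every profile $n$, of depth $\ell$, a device that implements the terminating executions of $P^*$ whose profiles stay componentwise at most $n$ needs at least*

$$8\,(G+\|n\|)-m\log\ell\quad\text{bits}.$$

These executions have footprint at most $\|n\|$ and depth at most $\ell$. For $d=32$, the two theorems thus determine the memory required to within $O(k+|P|)$ bytes, whatever the size of the stack.

**Theorem 3 (Unrestricted pointer tests).**

1. *There is a program whose executions of depth at most $\ell+1$ have footprint at most $4\ell+\frac18\log(\ell+1)$ bytes, but cannot be implemented with fewer than $33\ell$ bits. Thus tameness cannot be omitted from Theorem 1.*
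2. *For every $P$ and $N$, there is a flat program using $5(G+N)+O(k+|P|)$ bytes, provided this size is below $2^{31}$, that satisfies parts 2 and 3 of Theorem 1 for all non-wrong executions, tame or not. The resource condition of part 2 becomes $\|n\|+4\ell\le N$. After initialization, the slowdown is constant in the amortized sense.*

## 3 A compressed stack of return addresses

We need to store a stack of links in about $\log R(n)$ bits, without knowing the frequencies of the links in advance. We use the range variant of asymmetric numeral systems [8, 18]. A link $e$ entering $g$ is coded with probability $n_e/n_g$, computed from the counts *after* the push. These counts are still available at the matching pop. So is $g$, which is the function that is returning.

### 3.1 The operations

Let $D=2^d$. The state of the coder consists of the $k$ counters $n_e$, the depth, an integer $x\in[D^3,D^4)$, and a stack of digits in base $D$. Initially the counters are zero, $x=D^3$, and there are no digits.

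Order the links entering each $g$. When $n_g>0$, let $C_e$ be the sum of the counters of the links that precede $e$, and set

$$s_e=\lfloor D^2C_e/n_g\rfloor,\qquad q_e=\lfloor D^2(C_e+n_e)/n_g\rfloor-s_e .$$

The intervals $[s_e,s_e+q_e)$, for the links $e$ entering $g$, partition $[0,D^2)$.

**push$(e)$**, defined when the new depth is less than $D$:

1. Increment $n_e$ and the depth, and compute $s=s_e$ and $q=q_e$.
2. If $x\ge D^2q$, push the digit $x\bmod D$ and let $y=\lfloor x/D\rfloor$. Otherwise let $y=x$.
3. Set $x:=D^2\lfloor y/q\rfloor+s+(y\bmod q)$.

**pop$(g)$**:

1. Let $r=x\bmod D^2$, and find the link $e$ entering $g$ whose interval contains $r$.
2. Let $y=q_e\lfloor x/D^2\rfloor+r-s_e$.
3. If $y<D^3$, pop a digit $u$ and set $x:=Dy+u$. Otherwise set $x:=y$.
4. Decrement $n_e$ and the depth, and return $e$.

All these integers have at most $4d$ bits. With schoolbook arithmetic on a fixed set of `int` variables, the operations need $O(d)$ bits of scratch space and a time bounded in terms of $k$ and $d$.

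### 3.2 Correctness and size

**Lemma 1.** *If $e$ enters $g$, then push$(e)$ maintains $D^3\le x<D^4$, and a following pop$(g)$ returns $e$ and restores the previous state. After pushing a sequence of fewer than $D$ links with profile $n$, the number $t$ of digits satisfies $dt<\log R(n)+3$.*

*Proof.* Consider a push, and let $p=n_e/n_g$ after the increment. Since $1\le n_e\le n_g<D$, we have $D^2p>D$. Since $q>D^2p-1$, it follows that

$$D\le q\le D^2,\qquad q>D^2p\,(1-1/D). \tag{1}$$

We claim that $Dq\le y<D^2q$. If no digit is pushed, then $Dq\le D^3\le x=y<D^2q$. If one is pushed, then $y\ge Dq$ and $y<D^3\le D^2q$. Hence $D\le\lfloor y/q\rfloor<D^2$. Also $s+(y\bmod q)<s+q\le D^2$. The new value $x'$ therefore lies in $[D^3,D^4)$.

The pop sees the same counters as step 1 of the push. It finds $r=s+(y\bmod q)$, which lies in the interval of $e$, and so it recovers $e$ and $y$. We have just seen that $y<D^3$ exactly when a digit was pushed. The old $x$ is therefore restored.

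For the size, let $\Phi=D^tx$. Replacing $x$ by $y$, and pushing a digit if required, does not increase $\Phi$. By (1) and $y\ge Dq$,

$$x'<D^2\Big(\frac yq+1\Big)\le\frac{D^2}{q}\,y\,\Big(1+\frac1D\Big)<\frac yp\cdot\frac{D+1}{D-1}.$$

Along the sequence of pushes, the factors $1/p$ multiply to $R(n)$. The other factors multiply to at most $(1+\frac2{D-1})^{D-1}<\exp(2)<8$. Thus $D^tD^3\le\Phi<8R(n)D^3$. ∎

Since pops undo pushes exactly, the state of the coder depends only on the current stack. Rounding errors do not accumulate over an execution, even an infinite one.

## 4 The flattening pass

### 4.1 Memory layout

The array `mem` has the following contents, in order:

- one word, initialized to $\mathit{limit}=h+G+N$;
- one unused byte per function, which gives that function an address;
- the globals of $P$, with their initialization data;
- $N$ bytes of stack.

For a stack $e_1,\dots,e_\ell$, the last area begins with $\ell$ consecutive segments. Segment $i$ contains the values of $\mathrm{saved}(c_{i-1})$, then the digit produced by push$(e_i)$ if there is one, then the block of $f_i$. A variable $\mathit{top}$ holds the address of the end of segment $\ell$. No frame pointers are stored.

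**Lemma 2.** *If $\ell<D$ and $\|n\|\le N$, the segments fit in $N$ bytes.*

*Proof.* They occupy $w\cdot n+dt/8$ bytes. By Lemma 1, this integer is less than $\|n\|+3/8$. ∎

### 4.2 Code transformation

Each variable $v$ of each function of $P$ becomes a variable $v^\flat$ of the same type, shared by all activations. There are also typed temporaries for arguments, and one result temporary for each type.

Write $A(b)$ for the address of a function or global $b$. Expressions in a function $f$ are translated by keeping their operators and literals, and replacing

$$v\mapsto v^\flat,\qquad \mathtt{addrsymbol}(b)\mapsto A(b),\qquad \mathtt{addrstack}(\delta)\mapsto \mathit{top}-z(f)+\delta,\qquad \kappa[a]\mapsto\kappa\langle a^\flat\rangle .$$

Every increase of $\mathit{top}$ is preceded by a check against $\mathit{limit}$, and every push by a check that the depth stays below $D$. The program overflows if a check fails. To *put* a variable is to append it at $\mathit{top}$, with quantity `int32` or `float64` according to its type. To *get* it is the inverse. The coder puts and gets each digit as $d/32$ words.

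We use three code fragments.

- **enter$(c,g)$.** Execute push$(c,g)$ and add $z(g)$ to $\mathit{top}$. Copy the argument temporaries to the parameters of $g$, and jump to its first point.
- **leave$(f)$.** Subtract $z(f)$ from $\mathit{top}$ and execute pop$(f)$. The site of the link obtained is called $c$ below.
- **resume$(c)$.** If $c=\mathtt{stop}$, terminate with the integer result temporary as exit code. Otherwise, get $\mathrm{saved}(c)$ in reverse order. Copy the result temporary of the appropriate type to the result variable of $c$, if any, and jump to the successor of $c$.

The flat function reads $\mathit{limit}$, initializes the coder, sets $\mathit{top}=h+G$, and executes enter$(\mathtt{stop},\mathtt{main})$. It then has one label for each program point. The code for a point of $f$ is as follows.

| Source instruction | Generated code |
|---|---|
| assignment, store, jump | the same, with translated expressions, then a `goto` |
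| call at $c$ to an external $g$ | call $g$ by name, assign the result, go to the successor |
| call at $c$ to an internal $g$ | put $\mathrm{saved}(c)$; enter$(c,g)$ |
| return | set the result temporary; leave$(f)$; resume$(c)$ |
| tail call to an internal $g$ | leave$(f)$; enter$(c,g)$ |
| tail call to an external $g$ | leave$(f)$; call $g$ into the result temporary; resume$(c)$ |

Calls and tail calls first evaluate the callee and the arguments into temporaries. The callee is identified by comparing its value with the addresses of the functions that have the right signature. The site returned by a pop is likewise identified by comparisons. Cases that would push a link outside $\Lambda$ cannot arise and are omitted.

### 4.3 Semantic preservation

We extend $A$ to every stack block allocated so far, by recording the address it received. A freed block keeps its entry. A source value is *represented* by a flat value, written $v\sqsubseteq v'$, in these cases:

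$$\mathtt{undef}\sqsubseteq v',\qquad v\sqsubseteq v\ \text{ for integers and floats},\qquad \mathtt{ptr}(b,\delta)\sqsubseteq\mathtt{int}\big((A(b)+\delta)\bmod 2^{32}\big).$$

This relation is preserved by casts and by extensions of $A$.

A regular state of $P$ *matches* a flat state at the corresponding label if the following conditions hold.

- **(I1)** The coder, its digits and $\mathit{top}$ are as prescribed by sections 3.1 and 4.1 for the source stack. The map $A$ gives each live block its place in this layout, and $\mathit{top}\le\mathit{limit}$.
- **(I2)** The value of each live variable $v$ of the current activation is represented by that of $v^\flat$.
- **(I3)** For $i<\ell$, the value of each variable of $\mathrm{saved}(c_i)$ in activation $i$ is represented by the contents of its slot in segment $i+1$.
- **(I4)** If a source load with quantity $\kappa$ at $(b,\delta)$ returns $v$, then $v$ is represented by the value of $\kappa\langle A(b)+\delta\rangle$.

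By (I1), live blocks, slots and digits occupy disjoint ranges. Moreover, $4\le A(b)\le A(b)+\mathrm{size}(b)<2^{31}$ for every live block $b$.

**Lemma 3.** *In matching states, suppose that an expression $a$ reads only live variables and evaluates to $v$ using only tame tests. Then $a^\flat$ evaluates to some $v'$ with $v\sqsubseteq v'$.*

*Proof.* We use induction on the evaluation. Variables are covered by (I2), and addresses by (I1). A successful load is within a live block, so its translated address does not wrap around and (I4) applies.

Operators on integers and floats receive identical operands on both sides. Adding an integer to a pointer, or subtracting one from it, commutes with adding $A(b)$ modulo $2^{32}$. In the difference of two pointers into $b$, the term $A(b)$ cancels.

In a tame test, each pointer is represented by an integer in $[4,2^{31})$, obtained without wrap-around. This integer is nonzero, which settles truth tests and comparisons with $0$. Addresses in the same block are ordered as their offsets are. Addresses strictly inside different live blocks are different. Tests therefore give the same result on both sides, and conditional expressions select the same branch. ∎

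**Lemma 4.** *Suppose that a source state $S$ matches a flat state, and that $S$ makes a tame move to $S'$ with trace $t$. In a positive and bounded number of transitions, the flat program does one of two things:*

- *it produces $t$ and reaches a state matching $S'$, or a final state with the same exit code if $S'$ is final;*
- *it overflows, with no other event.*

*The second case arises only if $S'$ has footprint greater than $N$ or depth at least $D$.*

*Proof.* The variables read at a point are live there, so Lemma 3 applies to all the expressions evaluated. We consider each kind of move.

*Assignments and jumps.* Both programs choose the same successor. A variable live at the successor is either assigned by the move or live before it. Hence (I2) is preserved, and nothing else changes.

*Stores.* Suppose that $v$ is stored at $(b,\delta)$. The flat program stores some $v'\sqsupseteq v$ within the range of $b$, which preserves (I1) and (I3). For (I4), consider a subsequent load with quantity $\kappa$.

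- If it is disjoint from the store in the source, it is disjoint in `mem`, and neither result changes.
- If it reads exactly the bytes written, the source result is $\mathtt{cast}(v,\kappa)$. If this is not $\mathtt{undef}$, then $\kappa$ has the type of the store. By (F), the flat result is $\mathtt{cast}(v',\kappa)$, which represents it.
- In the remaining case the source result is $\mathtt{undef}$, by (M2).

*External calls.* The source callee is a pointer with offset 0 to a function. Functions have distinct addresses, so the right one is selected, here and in the other kinds of call. The source arguments are integers or floats, so the flat arguments equal them. The same event is thus possible, with the same result, and we conclude as for an assignment.

*Internal calls.* The code appends one segment, and writes nothing below the old $\mathit{top}$. By type preservation and (F), a saved variable whose source value is not $\mathtt{undef}$ reads back unchanged from its slot. The saved variables are live at the site, so (I2) gives (I3) for the new segment. We extend $A$ with the address of the new block, which establishes (I1). The parameters receive representations of the arguments. The callee's other variables and its block are $\mathtt{undef}$ in the source, so any leftover values represent them. This gives (I2) and (I4).

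*Returns.* Subtracting $z(f)$ puts $\mathit{top}$ where the matching push left it. By Lemma 1, the pop removes exactly the digit that this push produced, if any, and returns $(c_{\ell-1},f_\ell)$. If $\ell=1$, the source result is the integer exit code, and the flat program returns it. Otherwise, the gets remove the rest of the segment. By (I3), they restore every variable live at the successor except the result variable. That variable is assigned last. If the source result is not $\mathtt{undef}$, type preservation ensures that the temporary read is the one that was set. This gives (I2). The freed block no longer constrains (I4), and the other segments are untouched.

*Tail calls.* The arguments are evaluated before the block is released. As for a return, leave$(f)$ removes the block and the last link $(c,f)$. The slots of $\mathrm{saved}(c)$ stay in place. For an internal callee $g$, enter$(c,g)$ completes the segment of the new last link, as for an internal call. For an external callee, we combine the cases of external calls and returns.

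Only internal calls and internal tail calls increase $\mathit{top}$ or push a link, and these moves have no event. Once $\mathit{top}$ starts to increase in such a move, it only increases, up to its value in the layout of $S'$. A check can therefore fail only if this layout does not fit or the new depth is at least $D$. Lemma 2 gives the last claim.

Finally, each move executes a bounded number of copies, comparisons and coder operations. It ends with a jump or a return, so it takes at least one transition. ∎

*Proof of Theorem 1.* Initially, the globals contain the same data as their ranges in `mem`, so (I4) holds. The start-up code simulates the entry into `main` as in the case of an internal call.

A non-wrong execution then consists of finitely many moves ending in a final state, or of infinitely many moves. We apply Lemma 4 to each in turn. Every move costs at least one flat transition, so divergence is preserved as well as termination. This proves parts 2, 3 and 4.

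For part 1, the counters take $kd$ bits and the rest of the coder takes $O(d)$ bits. The other variables and the program counter take $O(|P|+\log d)$ bits. The number $N$ occurs only in the initialization data of `mem`. ∎

### 4.4 Composition with the back-end

**Corollary 1.** *Suppose that $\mathit{Comp}(P^\flat)=\mathtt{OK}(C)$. Then parts 2 and 3 of Theorem 1 hold with the PPC program $C$ in place of $P^\flat$. In these executions, the data memory of $C$ consists of `mem` and a single stack frame, whose size does not depend on $N$.*

*Proof.* The executions of $P^\flat$ in question do not go wrong, so (L) applies. The back-end translates function by function, so the code and the frame size do not depend on $N$.

To count allocations, consider the corresponding execution in Mach, the last intermediate language [10, §12]. Mach allocates only on entry to an internal function. The name of our one internal function does not occur in its code, and no pass introduces a new symbol. Return addresses are copied from the call stack to memory only on entry to an internal function, and at the first entry the call stack is empty. By induction on the execution, no register or memory cell ever points to the internal function. It is therefore entered only once.

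The simulation from Mach to PPC relates states with identical memories [10, §14.2]. Block identifiers are never reused, so $C$ performs no further allocation between related states. ∎

In a deterministic environment PPC is deterministic, in the sense of [10, §13.3]. As in that article, the behaviors above are then the only behaviors of $C$.

## 5 The lower bound

### 5.1 Counting stacks

Let $W(n)$ be the number of walks from the root with profile $n$. The next lemma is a form of the classical enumeration of Eulerian walks [1, 20].

**Lemma 5.** *For every profile $n$ of depth $\ell$, we have $R(n)/\ell^m\le W(n)\le R(n)$.*

*Proof.* Regard $n$ as a multigraph. The root has one outgoing edge and no incoming edge. The last function $f$ of the walk has one more incoming than outgoing edges, and every other function is balanced. In particular, $n$ determines $f$.

A walk can be reconstructed backwards from $f$ if we know the order in which it uses the links entering each function. There are $R(n)$ choices for these orders. This gives the upper bound.

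For the lower bound, fix one walk, and let $\varphi(g)$ be the link by which it first enters $g$. Following these links backwards from any visited function leads to the root. For each visited $g$, choose an arrangement of its $n_g$ incoming links that ends with $\varphi(g)$. The number of choices is

$$R(n)\prod_{g\text{ visited}}\frac{n_{\varphi(g)}}{n_g}\ \ge\ R(n)/\ell^m .$$

Now walk backwards from $f$, taking at each function the next unused link of its arrangement. By the degree conditions, this process can stop only at the root. When it does, the unused edges are balanced at every function, and none leaves the root.

Suppose that some edge entering $g$ is unused. Then the last entry $\varphi(g)$ of the arrangement is unused. Its origin is therefore not the root and, by balance, has an unused incoming edge. Repeating this argument along $\varphi$ reaches the root, a contradiction.

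Each choice thus yields a walk with profile $n$, and different choices yield different walks. ∎

### 5.2 A program that observes its whole stack

**Lemma 6.** *Consider terminating executions of a program with traces $u_iv_i$, for $1\le i\le M$, where each $u_i$ is nonempty. Suppose that $u_iv_j$ is not the trace of a terminating execution when $i\ne j$. Then a device that implements these executions has at least $M$ configurations.*

*Proof.* For each $i$, choose a terminating run of the device with trace $u_iv_i$, and consider its configuration just after the last event of $u_i$. If these configurations coincided for some $i\ne j$, the device would have a terminating run with trace $u_iv_j$. This contradicts Definition 4. ∎

*Proof of Theorem 2.* The program $P^*$ uses external functions that read and print integers and floats. It has one global array of $G$ bytes. Its entry stub fills this array from the input. It then reads the choice of a link $(\mathtt{stop},g)\in\Lambda$ and tail-calls $g$, or returns 0 if the choice is invalid.

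Each internal function $f$ of $P$ is replaced by a function without parameters, with the same stack size, that does the following.

1. Fill the stack block with $z(f)$ bytes read from the input.
2. Read an integer. If it designates a link $(c,g)$ leaving $f$, go to step 3 for the site $c$, with callee $g$. Otherwise, print the index of $f$ and the global array, and go to step 4.
3. Read a value for each variable of $\mathrm{saved}(c)$, and call $g$. Then print the index of $c$ and these variables.
4. Print the bytes of the stack block and return 0.

Each site $c$ has its own copy of step 3, with a single call instruction. This call goes through a function pointer if $c$ has several links. The variables live across it are exactly those of $\mathrm{saved}(c)$, so the weights are those of $P$. The program tests no pointer and cannot go wrong.

Consider the executions that build a stack with profile $n$, then read a fixed integer that designates no link, and unwind. Let the inputs used as bytes range over $[0,255]$, and let all printing calls return 0. There are $W(n)\,2^{8(G+w\cdot n)}$ such executions, and their profiles stay componentwise at most $n$.

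Split each trace just after the input that ends the descent. The first part determines everything that is printed afterwards. The second part reveals the last function, all the sites and all the data, and hence identifies the execution. Lemma 6 therefore applies. By Lemma 5, the device has at least $2^{8(G+\|n\|)}/\ell^m$ configurations. ∎

### 5.3 Which cost models can be preserved?

A *metric* $\mu$ charges $\mu(e)\ge0$ bytes for each pending link, so that a stack costs $\mu\cdot n$. Bounds that add up frame sizes have this form. Define a matrix indexed by the root and the internal functions,

$$T_{fg}=\sum_{e\text{ from }f\text{ to }g}2^{\,8(w(e)-\mu(e))},$$

and let $\rho$ be its spectral radius.

**Corollary 2.** *With constants depending on $P$ and $\mu$:*

1. *If $\rho\le1$, then $\|n\|\le\mu\cdot n+O(\log(\ell+1))$ for all profiles. Theorem 1 therefore preserves the bounds given by $\mu$, up to a logarithmic term.*
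2. *If $\rho>1$, then for every large $\ell$ there is a profile $n$ of depth $\ell$ such that implementing the terminating executions of $P^*$ of cost at most $\mu\cdot n$ requires $8(G+\mu\cdot n)+\ell\log\rho-O(\log\ell)$ bits.*

*Proof.* Let $Z_\ell$ be the sum of the row of $T^\ell$ indexed by the root. Expanding the product gives

$$Z_\ell=\sum_{n\text{ of depth }\ell}W(n)\,2^{\,8(w-\mu)\cdot n}.$$

This sum has at most $(\ell+1)^k$ terms. By Lemma 5, whenever profiles of depth $\ell$ exist,

$$\max_{n\text{ of depth }\ell}\ 8\,(\|n\|-\mu\cdot n)=\log Z_\ell\pm O(\log(\ell+1)).$$

If $\rho\le1$, the Jordan form of $T$ shows that $Z_\ell$ is bounded by a polynomial in $\ell$. This gives part 1.

If $\rho>1$, take a nonnegative eigenvector for $\rho$, which exists by the Perron–Frobenius theorem. Let $g$ index its largest entry. Row $g$ of $T^j$ then has sum at least $\rho^j$, for every $j$. Since $g$ is reachable from the root, $Z_\ell=\Omega(\rho^\ell)$. Apply Theorem 2 to a maximizing profile $n$. The executions it concerns cost at most $\mu\cdot n$, because $\mu\ge0$. ∎

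## 6 Unrestricted pointer tests

### 6.1 A word can hold 33 bits

*Proof of Theorem 3, part 1.* Consider the following program, which has one global `g` and no stack data.

```
main() {
  if (in() == 0) return 0;
  v = in();
  if (in() != 0) v = addrsymbol(g) + v;
  main();
  p = 1;
  for each of the 2^32 integers i:
    if (v + i) skip; else p = 0;
  out(p);
  if (p) out(v - addrsymbol(g)); else out(v);
  return 0;
}
```

If `v` is an integer, one of the sums is zero. If it is a pointer, all the sums are true. The program therefore never goes wrong, and it prints both the integer read and whether that integer was added to the address of `g`.

Only `v` is saved across the call. At depth $\ell+1$ we have $w\cdot n=4\ell$ and $R(n)=\ell+1$. There are $2^{33\ell}$ descents to this depth that lead to different outputs, and Lemma 6 applies to them. ∎

The argument relies on the rule that every pointer is true, which is explicit in [10].

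### 6.2 Code transformation

For part 2 of Theorem 3, we modify the pass of section 4, taking $d=32$. The condition $4\ell\le N$ keeps the depth below $2^{32}$.

A value of type `int` is now represented by a pair. The integer $n$ becomes $(n,0)$. The pointer $\mathtt{ptr}(b,\delta)$ becomes $(\delta,\nu(b))$, where $\nu$ is a partial injection from blocks to positive integers, called *names*. Functions and globals have permanent names, and callees are identified by them.

Each integer variable or temporary that holds a source value gets a *companion* variable for the second component. Expressions are decomposed into statements over such temporaries. Each function also gets a variable $\mathit{sp}$ that points to its own block. It is set on entry, treated as live everywhere, and used to compute `addrstack`. Saving it costs 4 bytes per pending call, so the stack still fits when $\|n\|+4\ell\le N$.

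Let $L=h+G+N$. We append three tables to `mem`.

- The table *shadow* has one word for each group of four addresses below $L$. An `int32` store at address $a$ writes its name to $\mathit{shadow}[\lfloor a/4\rfloor]$, and an `int32` load reads it from there. This includes puts and gets. Narrower integer loads produce the name 0.
- The table *base* has one word per name. For a live block $b$, $\mathit{base}[\nu(b)]=A(b)$. An access through $(\delta,j)$ uses the address $\mathit{base}[j]+\delta$.
- The table *mark* has one byte per name.

Companions and shadow words are initialized to 0.

Addition and subtraction act componentwise on pairs. A comparison uses the first components if the names are equal, and reports unequal operands otherwise. A pair is true if either component is nonzero. The other operators use the first component and produce the name 0.

Names must be recycled. Let $J$ be the total number of shadow words, companions and permanent names, and use the names $1,\dots,2J$. On each function entry, a cursor advances to the next unmarked name, which is given to the new block and recorded in *base*.

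At start-up, and whenever the cursor runs out, we perform a *collection*. It clears the marks, marks the permanent names and every name found in a companion or shadow word, and resets the cursor.

### 6.3 Semantic preservation

*Proof of Theorem 3, part 2.* We keep invariants (I1) to (I4), with the new representation and with $\mathit{sp}$ among the live and saved variables. We add three more:

- *base* is correct for live blocks;
- every companion and shadow word holds an integer in $[0,2J]$;
- no unmarked name ahead of the cursor is in the range of $\nu$.

Since $\nu$ is injective, the operations on pairs compute exactly the pointer operations of section 2.1. Lemma 3 therefore holds without tameness. These operations also keep names in range, since the name of a result is 0 or the name of an operand.

Two `int32` accesses that use the same shadow word overlap in `mem`. Hence (F) holds for loads and stores of pairs, and the case analysis of Lemma 4 applies as before. A name given to a new block is not in the range of $\nu$, so $\nu$ remains injective.

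At a collection, we restrict $\nu$ to the blocks whose names are marked. Every pointer constrained by the invariants, or held in an argument temporary, has its name in a companion or a shadow word. Every live stack block is pointed to by the $\mathit{sp}$ of its activation. The restriction therefore preserves all the invariants.

A collection marks at most $J$ names, so at least $J$ function entries are possible before the next one. The collection and the subsequent scan of the cursor take time $O(J)$. The amortized cost per entry is constant.

Finally, $J=L/4+O(|P|)$. The three tables take $L$, $2L$ and $L/2$ bytes, up to $O(|P|)$. With the variables and counters, the total is at most $4.5L+O(k+|P|)$ bytes. ∎

The resulting program is flat, so it can be composed with the back-end by the argument of Corollary 1.

## 7 Discussion and perspectives

### 7.1 On optimality

Theorem 2 is a worst-case statement over the programs that have given links and weights. It shows that no monotone function of the profile can improve on the footprint by more than the stated additive terms.

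It does not say that $P^\flat$ is the smallest implementation of each individual $P$. A program whose saved variables are always zero needs less. Optimizations that exploit such facts can be applied before flattening, and Theorem 1 then preserves the footprint of their output.

### 7.2 On alignment and speed

The memory model described in [10] has no alignment constraints. Suppose that the header, the globals and the stack blocks are padded to multiples of 4 bytes. Then every block, slot and digit in our layout is aligned on 4 bytes, and the results hold with the padded sizes.

The slowdown is constant but not small. For $d=32$, each internal call and return performs 128-bit arithmetic. Our time bounds concern the flat program, since (L) says nothing about time. We have not implemented or measured the pass.

## 8 Related work

The closest results are the finite-memory versions of (L). Carbonneaux, Hoffmann, Ramananandro and Shao [5] prove that CompCert preserves stack bounds under a metric produced by the compiler. Besson, Blazy and Wilke [2] and Wang, Wilke and Shao [19] obtain related theorems with more concrete memory models. Gómez-Londoño et al. [9] give a space cost semantics for CakeML. These developments are mechanized and treat richer languages than ours. Their bounds depend on the frames that a particular compiler generates, and they do not prove that those bounds are necessary. Corollary 2 determines which metrics any compiler could promise, and the single translation of Theorem 1 meets all of them.

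Compiler-independent notions of space consumption have been studied for functional languages, notably by Clinger [6] and by Paraskevopoulou and Appel [13], with guarantees up to constant factors. Silva et al. [16] allocate a stack of essentially the maximal size of the live data for constant-bounded programs. Sumner et al. [17] encode calling contexts compactly for profiling and debugging, treating a recursive path as a sequence of acyclic pieces.

Our ingredients have earlier sources.

- Replacing recursion by an explicit stack is folklore. Our representation relation is a memory embedding in the manner of Leroy and Blazy [11].
- The coder is Duda's [8]; Townsend [18] gives an analysis of its redundancy.
- Coding a sequence given its symbol counts is enumerative coding [7]. Severo et al. [14] combine asymmetric numeral systems with the probabilities of sampling without replacement, in order to compress multisets.
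- Blelloch et al. [3] study the harder problem of entropy-coded arrays with random access. Stack discipline is what allows the three-bit redundancy of Lemma 1.
- The spectral radius in Corollary 2 plays the role it has in Shannon's capacity of a constrained channel [15].
- The names of section 6 resemble the keys of CETS [12], and are recycled by conservative collection [4].

To our knowledge, the footprint, its preservation by a compiler, and the matching lower bound are new.

## 9 Conclusions

Stack consumption can be bounded on the source program and preserved by compilation, including for programs with recursion, function pointers and tail calls. Under the pointer rules of C, the best such bound that depends on the sizes and numbers of the pending calls is the footprint, up to an additive term logarithmic in the depth. One pass in front of the CompCert back-end attains it.

Two tasks remain. One is to mechanize the proofs. The other is to determine the exact bound for unrestricted pointer tests, where our upper and lower bounds do not match.
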